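\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Cb}{C_{\mathrm{bl}}}
\newcommand{\Cf}{C_{\mathrm{ff}}}
\newcommand{\Ch}{C_{\mathrm{hy}}}

\begin{document}

\title{Attaining the Distance-Independent Entanglement Capacity of a Quantum Network with Probabilistic GHZ Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a square-grid quantum network whose edges each produce a Bell pair with probability $p$ per time slot, and whose repeaters fuse up to $n$ qubits using GHZ measurements that succeed with probability $q$. Percolation protocols give a distance-independent rate in part of the $(p,q)$ plane, but neither the best rate nor the largest such region was known. We prove that no protocol exceeds $\min(4pq,12pq^2)$ Bell pairs per slot, and that the capacity equals $4pq$ for every $p>0$, $q\ge1/\sqrt2$ and $n\ge3$. The block length and the repeater storage time do not grow with distance, and fusion outcomes are fed forward only within a fixed neighborhood of each consumer. If repeaters can also prepare local GHZ states, the upper bound is the capacity for all $p$ and $q$. With no feed-forward at all, a distance-independent rate is possible exactly when $q>1/(n-1)$, and the best rate is $4pq^2-O(p(1-q)^2)$ as $q\to1$. One round of feed-forward between neighbors removes the threshold.
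\end{abstract}

\section{Introduction}
\label{sec:intro}

A quantum network turns short-range entanglement between neighboring repeaters into entanglement between distant \emph{consumers}, Alice and Bob. With ideal repeaters, the best rate is the min-cut of the network~\cite{pirandola}. On a square grid whose edges succeed with probability $p$, this is $4p$ Bell pairs per time slot. The picture changes when repeater measurements succeed only with probability $q<1$. Multi-path routing with one round of Bell state measurements (BSMs) then has a rate that falls exponentially with distance~\cite{pant}. Optimal BSM routing has been formulated as an optimization problem for a single slot~\cite{vardoyan} and for unlimited storage~\cite{dai}. In the latter case the rate of a repeater chain still falls polynomially.

Patil \emph{et al.}~\cite{patil20} showed that measurements in the GHZ basis give a distance-independent rate once $(p,q)$ is super-critical for a site-bond percolation problem. The work closest to ours is by Patil, Jacobson, Van Milligen, Towsley and Guha~\cite{patil21}. They found numerically that multiplexing over $k$ slots enlarges the super-critical region. The rate then saturates at $1/k$, because there is only one giant cluster. They also divided the grid into four regions, without time multiplexing, and reached rate $4$ at $p=q=1$. They suggested that a large $k$ would accommodate arbitrarily small $p$ and $q$, and that combining the two kinds of multiplexing might give rate $4$ away from $p=q=1$.

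Later work has studied adaptive clustering of the network~\cite{clayton} and a hybrid scheme in which repeaters prepare GHZ states locally and attach links to them with BSMs~\cite{chen}. Ref.~\cite{chen} evaluates rates by simulation and lists upper and lower bounds as an open problem. Noisy links, which we do not treat, are studied in~\cite{kaur,harley}. We know of no earlier determination of the optimal distance-independent rate for any $q<1$.

This paper determines that rate for all $p$ and all $q\ge1/\sqrt2$, and for all $(p,q)$ in the hybrid model. Both results let some repeaters wait for nearby fusion outcomes. For protocols that never wait, as in~\cite{patil21}, we find the exact super-critical region and the optimal rate to first order in $1-q$. Neither suggestion of~\cite{patil21} holds as stated: such protocols need $q>1/(n-1)$, and rate $4$ needs $p=q=1$.

Our construction rests on the fact that the network is short of links only near the consumers. At distance $r$ from Alice there are of order $r$ edges to carry a bounded flow. Far from the consumers we can therefore spend many links on each Bell pair and run many separate percolation processes side by side. Near the consumers we order the swaps so that their losses grow no faster than the number of available edges.

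Section~\ref{sec:model} gives the model, the results and the upper bounds. Section~\ref{sec:division} divides the network into many routes, and Section~\ref{sec:access} connects the consumers to them. Section~\ref{sec:memory} treats memory decoherence and Section~\ref{sec:conclusion} concludes. Two percolation arguments are given in the appendices.

\section{Entanglement routing with time-multiplexed fusions}
\label{sec:model}

Repeaters use the two measurements of~\cite{patil20,patil21}.

\noindent(1) \emph{Fusion.} This destructive measurement acts on between $2$ and $n$ qubits at one repeater. With probability $q$, independently of the past, it succeeds and measures them in the GHZ basis. Otherwise it measures each of them in the $X$ basis. The repeater learns which happened. A $2$-fusion is a BSM.

\noindent(2) \emph{Pauli-$X$ measurement.} This removes a qubit from a GHZ state and leaves the other qubits in a GHZ state. Every unused qubit at a repeater is eventually measured in this way.

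Deterministic two-qubit gates on link qubits are excluded, since they would make $q$ irrelevant.

\subsection{Protocols and capacities}

The network is $\mathbb Z^2$, with unit vectors $e_1,e_2$ and Manhattan norm $|\cdot|$. The consumers sit at $A$ and $B$, with $\ell=|A-B|$, and every other vertex is a repeater. In each slot, each edge independently creates a \emph{link} (a Bell pair) with probability $p$, and both of its ends learn the result. We assume $0<p,q\le1$.

A protocol processes blocks of $k$ slots, and successive blocks may overlap in processing time. Its \emph{rate} is the expected number of Bell pairs delivered per block, divided by $k$. A GHZ state with qubits at both consumers counts as one Bell pair. As in~\cite{patil21}, repeaters know where the consumers are, and the consumers wait for all measurement results. We drop the design rule of~\cite{patil21} that the qubits in a fusion come from distinct edges. Our upper bounds hold with or without it.

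A rate is \emph{distance-independent} if there are $k$, $T$ and $\ell_0$ with the following property. For every placement with $\ell\ge\ell_0$, the rate is reached by a protocol with block length $k$ in which no repeater stores a qubit for longer than $T$. We define three capacities as suprema of such rates:
\begin{itemize}
\item $\Cb$, over \emph{blind} protocols, which choose their fusions without knowing any measurement outcome. All protocols of~\cite{patil20,patil21} are blind.
\item $\Cf$, over protocols with \emph{feed-forward}, in which later fusions may depend on earlier outcomes.
\item $\Ch$, over \emph{hybrid} protocols, which have feed-forward and may also prepare local GHZ states of any fixed size.
\end{itemize}
Thus $\Cb\le\Cf\le\Ch$.

\subsection{The associated percolation problem}

Form a graph whose vertices are the successful fusions and the consumers' qubits, and whose edges are the links between them. A successful fusion merges the GHZ states that it touches, while a failed one only removes the measured qubits. Hence each connected component, or \emph{cluster}, leaves its consumer qubits in a GHZ state, up to known Pauli corrections~\cite{patil20}. Every cluster that meets both consumers gives one Bell pair. A locally prepared GHZ state acts as a vertex that never fails.

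We give each planned fusion an independent \emph{coin} that decides its success. If some planned inputs are missing, the fusion acts on those present, and a lone input is measured in the $X$ basis.

\subsection{Main results}

\begin{theorem}[Feed-forward]
\label{thm:ff}
Let $n\ge3$.
\begin{itemize}
\item[(a)] If $q\ge1/\sqrt2$, then $\Cf=4pq$.
\item[(b)] If $1/2<q<1/\sqrt2$ and $s=1/\log_2(1/q)$, then $\Cf\ge4pq^2(\zeta(s)-1)^{-1/s}$, where $\zeta$ is the Riemann zeta function.
\item[(c)] For every $q>0$, $\Cf\ge c(q)\,p$ with $c(q)>0$. One round of feed-forward between neighbors suffices.
\end{itemize}
\end{theorem}

\begin{theorem}[Hybrid]
\label{thm:hy}
For $n\ge2$ and all $p,q$, we have $\Ch=\min(4pq,12pq^2)$.
\end{theorem}

\begin{theorem}[Blind]
\label{thm:bl}
Let $n\ge3$.
\begin{itemize}
\item[(a)] If $q\le1/(n-1)$, then $\Cb=0$. Otherwise $\Cb\ge c(n,q)\,p$ with $c(n,q)>0$.
\item[(b)] There is an absolute constant $c_0$ such that $\Cb\ge4p\,[q^2-c_0(1-q)^2]$. Moreover, $\Cb\le4pq^2$ whenever
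\begin{equation}
\label{eq:near1}
q^2/2\ge1/3+(n-2)(1-q).
\end{equation}
\end{itemize}
The lower bounds use only local link-state knowledge.
\end{theorem}

At $(p,q)=(0.9,0.9)$, the time-multiplexed protocol of~\cite{patil21} has rate about $1$, whereas $\Cf=3.24$. At $(0.4,0.6)$ its best reported rate is $1/8$, whereas Theorem~\ref{thm:ff}(b) gives $\Cf>0.29$. Condition~\eqref{eq:near1} holds for $q\ge0.92$ when $n=3$, and for $q\ge0.95$ when $n=4$. In those ranges, with $q<1$, feed-forward is necessary to reach $4pq$.

\subsection{Upper bounds}

The bounds below hold for every $k$ and $T$, even with global link-state knowledge. Let $\ell\ge3$.

\emph{All protocols.} Fix the complete record of a block, with the consumers' operations resolved into single Kraus operators. The final state is then obtained by applying one linear map per node to a product of Bell pairs. Call a link \emph{used} if each of its qubits held at a repeater entered a successful fusion. Any other link had a qubit projected onto a one-qubit state, so it can be replaced by a product state. If a cut between $A$ and $B$ contains $Y$ used links, the final state therefore has Schmidt rank at most $2^Y$. The expected number of Bell pairs is at most $\mathbb E Y$.

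A qubit enters at most one fusion. So a link is used with probability at most $q$ on a consumer's edge, and at most $q^2$ on any other edge. Take the $4$ edges at $A$ as one cut, and the $12$ edges leaving the set of $A$ and its neighbors as another. This gives
\begin{equation}
\label{eq:upper}
\Ch\le\min(4pq,12pq^2).
\end{equation}

\emph{Blind protocols with small $q$.} We use a branching argument, as was done for photonic cluster states in~\cite{pantperc}. Condition on the links and the chosen fusions, which leaves the coins independent. Explore the cluster of one of Alice's links, revealing coins $\xi_1,\xi_2,\ldots\in\{0,1\}$ one at a time. A success exposes at most $n-1$ new fusions. After $i$ steps, the number of fusions waiting to be examined is thus at most
\[
W_i=1+\textstyle\sum_{j\le i}\big((n-1)\xi_j-1\big).
\]
A cluster that reaches Bob contains at least $\ell-1$ fusions, which requires $W_i\ge1$ for all $i\le\ell-2$. For $n\ge3$ and $q\le1/(n-1)$, $W$ is a non-constant random walk with non-positive drift. The probability of this event therefore tends to zero as $\ell\to\infty$. The rate is at most $4p$ times that probability, so $\Cb=0$.

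\emph{Blind protocols with large $q$.} Call a fusion an \emph{end fusion} if it contains a qubit of a consumer's link. A block has at most $8kp$ of them on average, and none serves both consumers. Condition also on the coins of all other fusions. Consider the graph formed by all end fusions and the successful other fusions, and take a component with $a$ end fusions.

If $a\le1$, the component yields nothing. If $a=2$, it yields at most $q^2$ pairs on average. If $a\ge3$, each failed end fusion adds at most $n-2$ pieces, so the expected yield is at most
\[
1+(n-2)(1-q)a\le q^2a/2
\]
by~\eqref{eq:near1}. Summing over components gives $\Cb\le4pq^2$.

\section{Network division}
\label{sec:division}

We replace the four regions of~\cite{patil21} by many slightly overlapping ones, and let each carry many separate percolation processes.

\subsection{Hubs}

We first build reliable sites from unreliable fusions, in the spirit of~\cite{duan,kieling}. A \emph{hub} at $v$ is a pattern of fusions at $v$ and $v+e_1$ that consumes at most $M$ links on the edge between them. Among its fusions at $v$ are $5t$ \emph{ports}, each of which can accept one more qubit. The ports form five groups of $t\ge2$: one group facing each neighbor of $v$, and one \emph{access} group.

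For the analysis we designate one cluster of the hub as its \emph{core}, by a rule that depends only on the hub's own coins. A port is \emph{live} if it lies in the core. The hub has \emph{error} at most $\delta$ if, for two independent copies and any one group from each, with probability at least $1-\delta$ there is an $i$ such that the $i$th port is live in both groups. In particular, each group then has a live port with probability at least $1-\delta$.

\begin{lemma}
\label{lem:hub}
Hubs with arbitrarily small error exist
\begin{itemize}
\item[(i)] without feed-forward, if $n\ge3$ and $q>1/(n-1)$;
\item[(ii)] with one round of feed-forward between neighbors, if $n\ge3$;
\item[(iii)] with local GHZ states, if $n\ge2$.
\end{itemize}
In addition, (iv) for $n\ge3$ there is a blind hub with $t=2$, $M=20$ and error at most $780(1-q)^2$.
\end{lemma}

\begin{proof}
Part (i) is proved in Appendix~\ref{app:hub}.

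For (iii), prepare a $5t$-qubit GHZ state at $v$. Each port is a BSM between one of its qubits and the incoming qubit. The core is this state together with the successful ports, and the error is $(1-q^2)^t$.

For (ii), we make that state from links. Perform $b-2$ fusions at $v+e_1$, each on three links, to leave $b-2$ three-qubit GHZ states at $v$. Chain these together with $b-3$ BSMs. This consumes $3(b-2)$ links, and with probability $q^{2b-5}$ it produces a $b$-qubit GHZ state at $v$, which we call a \emph{fan}. Attempt $J$ fans of size $5t$ in parallel. Once $v$ has heard from $v+e_1$, it uses a successful fan as in (iii). The error is at most $(1-q^2)^t+2(1-q^{10t-5})^J$.

For (iv), use a cycle of $20$ fusions alternating between $v$ and $v+e_1$. The ten at $v$ are the ports, and the core is the largest cluster. If at most one of the $40$ fusions in two copies fails, all the others lie in the cores. The error is thus at most $\binom{40}{2}(1-q)^2$.
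\end{proof}

\subsection{Trunks and lanes}

Let $S_j=\{x\in\mathbb Z^2:|x|=j\}$, which has $4j$ points, and fix a radius $r\ge64$. For each $x\in S_r$ we join the two \emph{terminals} $A+x$ and $B+x$ by a region $D_x$, called a \emph{trunk}. An edge is \emph{outer} if both its ends are at distance at least $r/2$ from both consumers. The following lemma is proved in Appendix~\ref{app:trunk}.

\begin{lemma}
\label{lem:trunk}
For $\ell\ge\ell_0(r)$ there are finite vertex sets $D_x\ni A+x,\,B+x$, for $x\in S_r$, with these properties.
\begin{itemize}
\item[(i)] Every edge that touches a trunk is outer, and it touches at most $65\sqrt r$ trunks.
\item[(ii)] Suppose that each vertex of $D_x$ is bad with probability at most $\delta'$, independently for vertices at mutual distance at least $3$. Then a path of good vertices in $D_x$ joins the terminals with probability at least $1-c_1\delta'$, where $c_1$ is an absolute constant.
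\end{itemize}
\end{lemma}

A \emph{lane} in $D_x$ has one hub at every vertex of $D_x$. For each pair of adjacent vertices, $t$ links join the facing groups, port $i$ to port $i$. Each trunk will carry many lanes. Different lanes share no link and no fusion, so their clusters never merge. This is what removes the limit of one Bell pair per block.

To schedule the links, fix $\varepsilon>0$ and set $\kappa=(1-\varepsilon)kp$. Each edge is given in advance a list of at most $\kappa$ roles, and its $i$th link of the block takes the $i$th role. An edge is \emph{short} if it produces fewer than $\kappa$ links. Edges are short independently, with probability at most $e^{-\varepsilon^2kp/2}$ by the Chernoff bound.

We will always put at most $\kappa/r$ lanes in a trunk. By Lemma~\ref{lem:trunk}(i), the lanes then need at most
\begin{equation}
\label{eq:load}
65(M+t)\kappa/\sqrt r
\end{equation}
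links on an outer edge, and none elsewhere. For a fixed hub, this is an arbitrarily small fraction of $\kappa$ when $r$ is large.

Suppose that the hub error and the probability of a short edge are both at most $\delta$. In a given lane, call $v$ bad if one of its four edges is short, or if for some neighbor in $D_x$ the facing groups have no live index in common. This has probability at most $8\delta$. It depends only on the edges at $v$ and the hubs within distance $1$, so Lemma~\ref{lem:trunk}(ii) applies. The cores of adjacent good vertices are connected.

Say that the lane \emph{works} if its two terminal hubs have all their links, their cores lie in one cluster, and each has a live access port. With $c_2=8c_1+2$, we have shown that
\begin{equation}
\label{eq:works}
\Pr[\text{the lane works}]\ge1-c_2\delta,
\end{equation}
uniformly in $r$ and in $\ell\ge\ell_0(r)$.

\section{Connecting the consumers to the trunks}
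\label{sec:access}

We describe Alice's side, and Bob's side is its translate. Parameters are always chosen in this order: $\varepsilon$ and $\delta$, then the hub, then $r$, then $k$. None of them depends on $\ell$. Terms written $o(1)$ vanish as $k\to\infty$. The two sides involve a fixed number of edges, so one of them is short only with probability $o(1)$.

\subsection{Spreading the flow}

We use the P\'olya urn flow~\cite{levin}. Start at $(1,0)$. From $(a,b)$, step to $(a+1,b)$ with probability $a/(a+b+1)$, and otherwise step to $(a,b+1)$. Suppose the walk is uniform on the $j$ points of $S_j$ with $a\ge1$ and $b\ge0$. It then reaches a point $(a,b)$ of the next shell with probability
\[
\frac1j\left(\frac{a-1}{j+1}+\frac{b}{j+1}\right)=\frac1{j+1},
\]
so it stays uniform.

The four rotations of this walk give a finite family of paths $\pi=(\pi_0,\dots,\pi_r)$, with $\pi_0=A$ and $\pi_j\in A+S_j$. Their probabilities are weights $\omega(\pi)$ of total $4$. Each vertex of $A+S_j$ carries weight $1/j$. Hence an edge at \emph{hop} $j$, meaning one between shells $j$ and $j+1$, carries weight at most $1/(j+1)$. An outer edge carries weight at most $2/r$.

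\subsection{The capacity-achieving protocol}

When swaps are nested in a binary tree, a link at depth $d$ must be supplied $q^{-d}$ times for each output~\cite{dai}. We place the scarce inner edges near the root and the plentiful outer edges deep in the tree.

\begin{lemma}
\label{lem:tree}
Let $n\ge3$, $q>1/2$ and $0<\alpha\le1$. Suppose that positive integers $d_1\le d_2\le\cdots$ satisfy
\begin{equation}
\label{eq:kraft}
\gamma:=1-\sum_{j\ge1}2^{-d_j}>0,\qquad \alpha q^{-d_j}\le j+1 .
\end{equation}
Then $\Cf\ge4\alpha pq$.
\end{lemma}

\begin{proof}
Take a hub of error at most $\delta$ from Lemma~\ref{lem:hub}(i).

\emph{The tree.} Put $d^*=\lceil\log_2(r/\gamma)\rceil$. The numbers $d_j'=\min(d_j,d^*)$, $1\le j\le r$, are nondecreasing, and $\sum_j2^{-d_j'}\le(1-\gamma)+\gamma=1$. Intervals of lengths $2^{-d_j'}$, laid from left to right in $[0,1]$, are therefore dyadic. They are the leaves of a binary tree. After contracting nodes with one child, the $j$th leaf from the left has depth $h_j\le d_j'$. Let $Q=q^{-d^*}=O(r^{\log_2(1/q)})$. Since $q>1/2$, we have $Q/r\to0$ as $r\to\infty$.

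\emph{The protocol.} For each path $\pi$, put $\lambda=\kappa\alpha\omega(\pi)$ and do the following.
\begin{itemize}
\item Supply leaf $j<r$ with $\lfloor\lambda q^{-h_j}\rfloor$ links on the edge $\pi_j\pi_{j+1}$.
\item Supply leaf $r$ with the successes among $\lfloor\lambda q^{-h_r}q^{-(2t-3)}\rfloor$ attempts at a fan of size $t+1$ at the terminal $\pi_r$.
\item An internal node whose left subtree ends with leaf $j$ is executed by the repeater $\pi_{j+1}$. It waits for the outcomes in its two subtrees, pairs up as many of their states as it can, and performs a BSM on each pair. The root produces GHZ states with one qubit at $\pi_1$ and $t$ qubits at the terminal.
\item The repeater $\pi_1$ pairs these states with $\lfloor\lambda\rfloor$ links on the edge $A\pi_1$ and performs BSMs. Each success is a \emph{feed}: a GHZ state with one qubit at Alice and $t$ at the terminal.
\end{itemize}
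Each trunk has $m=\lfloor\kappa\alpha q/r\rfloor$ lanes. A terminal collects the feeds from all paths that end there. It puts the $t$ qubits of its $i$th feed into the access ports of lane $i$, for $i\le m$.

\emph{The link budget.} The paths need at most $\kappa\alpha\le\kappa$ links at hop $0$. At hop $j\ge1$ they need at most $\kappa\alpha q^{-d_j}/(j+1)\le\kappa$, by~\eqref{eq:kraft}. Fans and lanes use only outer edges, and an edge serves the fans of at most one terminal. On an outer edge, the paths, fans and lanes together need at most
\[
\kappa\left(\frac{2Q}{r}+\frac{3tq^{-2t}Q}{r}+\frac{65(M+t)}{\sqrt r}\right)
\]
links. We fix $r$ so large that this is below $\kappa$.

\emph{The rate.} By the law of large numbers and induction from the leaves, a node at depth $h$ produces $\lambda q^{-h}(1+o(1))$ states, in probability. So $\pi$ gives $\lambda q(1+o(1))$ feeds. Each terminal carries weight $1/r$, so it receives $m(1+o(1))$ feeds. The expected fraction of lanes lacking a feed at either end is therefore $o(1)$.

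A working lane with both feeds gives a Bell pair. There are $4r$ trunks, so by~\eqref{eq:works} the rate is at least
\[
\frac{4rm}{k}\big(1-c_2\delta-o(1)\big),
\]
which tends to $4\alpha pq(1-\varepsilon)(1-c_2\delta)$ as $k\to\infty$. Both $\varepsilon$ and $\delta$ are arbitrary.

A repeater stores a qubit for one block and $O(\log r)$ rounds of messages, each over at most $r+1$ hops. Repeaters farther than $r$ from both consumers wait for no fusion outcome. Hence $T$ does not depend on $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ff}(a,b)]
For (a), take $\alpha=1$ and $d_j=\lfloor2\log_2(j+1)\rfloor$. Then $q^{-d_j}\le2^{d_j/2}\le j+1$, and
\[
\sum_{j\ge1}2^{-d_j}<\frac14+\frac18+\frac1{16}+\sum_{i\ge5}\frac2{i^2}<\frac{15}{16}.
\]
Lemma~\ref{lem:tree} gives $\Cf\ge4pq$, which matches~\eqref{eq:upper}.

For (b), we have $1<s<2$ and $q=2^{-1/s}$. Take
\[
\alpha=q(\zeta(s)-1)^{-1/s},\qquad d_j=\Big\lfloor s\log_2\frac{j+1}{\alpha}\Big\rfloor .
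\]
Here $\alpha<1$ because $\zeta(s)-1>1/2$. Also $q^{-d_j}\le(j+1)/\alpha$ and $\sum_j2^{-d_j}<2\alpha^s(\zeta(s)-1)=1$, so Lemma~\ref{lem:tree} applies.
\end{proof}

The same proof works with the hubs of Lemma~\ref{lem:hub}(ii). Three-qubit fusions then occur only inside fans, where their success probability affects only constants. So parts (a) and (b) remain true if BSMs succeed with probability $q$ and $3$-fusions with any probability in $(0,q]$, such as the value $q^2$ considered in~\cite{chen}. Part (a) then covers the value $q=3/4$ of boosted linear-optical BSMs~\cite{ewert}.

\subsection{Repeaters with local GHZ states}

\begin{proof}[Proof of Theorem~\ref{thm:hy}]
By~\eqref{eq:upper}, it suffices to approach $4\beta p$, where $\beta=\min(q,3q^2)$. Use the hubs of Lemma~\ref{lem:hub}(iii), and change the start of the flow as follows.

Each neighbor of $A$ sends weight $1/3$ along each of its three outward edges. In the second shell, an axis vertex sends its $1/3$ straight on, and a diagonal vertex sends $1/3$ along each of its two outward edges. Every vertex of the third shell now has weight $1/3$, and we continue with the urn. All hops $j\ge1$ carry weight at most $1/3$.

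For a path $\pi$, put $\lambda=\kappa\beta\omega(\pi)$. Allot $\lfloor\lambda/q\rfloor$ links on its first edge and $\lfloor\lambda/q^2\rfloor$ on each later edge. This needs at most $\kappa$ links on any edge, and at most $6\kappa/r$ on an outer edge. For large $r$ there is room for~\eqref{eq:load}.

Choose $b\ge t$ with $r(1-q)^b\le\delta$. At each repeater end of each allotted link, perform a BSM with one qubit of a local $(b+1)$-qubit GHZ state. If these BSMs succeed, the link becomes a GHZ state with $b$ qubits at each repeater end. With probability $1-o(1)$, every edge of $\pi$ has at least $\lfloor(1-\varepsilon)\lambda\rfloor$ such states.

Neighbors exchange outcomes and number these states. Each intermediate repeater joins the $i$th states on its two edges by $b$ parallel BSMs, of which one success suffices. For each $i\le(1-\varepsilon)\lambda$, the terminal puts $t$ qubits of the $i$th state into the access ports of a lane reserved for $(\pi,i)$. That lane delivers with probability at least $1-(c_2+2)\delta-o(1)$. There are $4\beta\kappa(1-\varepsilon-o(1))$ lanes in all, so the rate approaches $4\beta p$.
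\end{proof}

\subsection{Access without feed-forward}

\begin{proof}[Proof of Theorems~\ref{thm:bl} and~\ref{thm:ff}(c)]
The upper bounds were proved in Section~\ref{sec:model}. For the lower bounds we use the unmodified urn flow.

To get a positive rate, fix $\delta=1/(2c_2)$ and take a hub from Lemma~\ref{lem:hub}(i) or (ii). Give each path $\lfloor\kappa\omega(\pi)/t\rfloor$ lanes. For each lane, run $t$ parallel chains of links, joined by BSMs, from the consumer to the $t$ access ports. This needs at most $\kappa/(j+1)$ links at hop $j$, so it fits beside~\eqref{eq:load} for large $r$.

All these BSMs succeed at both ends with probability $q^{2t(r-1)}$, independently of whether the lane works. The rate thus approaches at least $2pq^{2t(r-1)}/t$, where $t$ and $r$ do not depend on $p$. Hub (i) gives Theorem~\ref{thm:bl}(a), and hub (ii) gives Theorem~\ref{thm:ff}(c).

For Theorem~\ref{thm:bl}(b), use hub (iv) with $\delta=780(1-q)^2$, or with any $\delta>0$ if $q=1$. Give each path $\lfloor\kappa\omega(\pi)\rfloor$ lanes. Each lane takes one link on the first edge. A $3$-fusion at $\pi_1$ joins that link to two parallel BSM chains, which end in the two access ports. This needs at most $2\kappa/(j+1)\le\kappa$ links at hop $j\ge1$, and at most $4\kappa/r$ on an outer edge. Since $M$ and $t$ are fixed, an absolute constant $r$ suffices.

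At each end, the two chains and the terminal hub contain $2(r-2)+20$ fusions. If at most one of them fails, some intact chain ends in a live port. So the lane delivers with probability at least
\[
q^2-c_2\delta-2\binom{2r+16}{2}(1-q)^2-o(1).
\]
There are $4\kappa(1-o(1))$ lanes, and letting $\varepsilon\to0$ completes the proof.
\end{proof}

\section{Memory decoherence}
\label{sec:memory}

In the decoherence model of~\cite{patil21}, each repeater qubit has an independent exponential lifetime with mean $\mu$, after which it is measured in the $X$ basis. We take the consumers' memories to be ideal.

Every rate strictly below a lower bound in Theorem~\ref{thm:ff} or~\ref{thm:bl} remains achievable for all $\mu$ above a value that does not depend on $\ell$. To see this, fix a protocol from Section~\ref{sec:access} with a higher rate, taking $k$ large enough that edges are short with probability at most $\delta/2$. Now call an edge short also if one of its at most $2k$ qubits has a lifetime below $T$. Edges remain independent, and the added probability tends to zero as $\mu\to\infty$ with $k$ and $T$ fixed. Our proofs used only that an edge is short with probability at most $\delta$, and that the finitely many edges near the consumers are rarely short. Both still hold for large $\mu$.

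\section{Conclusions and Discussion}
\label{sec:conclusion}

For $q\ge1/\sqrt2$, unreliable fusions cost the square grid exactly one factor of $q$ relative to its min-cut, however far apart the consumers are and however small $p$ is. Bounded storage time and feed-forward near the consumers are enough to approach this limit. Blind protocols pay a second factor of $q$ when $q$ is near $1$, and they have no distance-independent rate when $q\le1/(n-1)$.

Several questions remain. We have not determined $\Cf$ for $q<1/\sqrt2$. By~\eqref{eq:upper}, it is below $4pq$ when $q<1/3$, so the smallest $q$ at which $4pq$ is attainable lies between $1/3$ and $1/\sqrt2$. The exact value of $\Cb$ above its threshold is also open for $q<1$.

Our results are asymptotic. The constants $r$, $k$ and $\ell_0$ are large, and the trunks occupy a region of diameter $O(r\ell)$, so the simpler protocols of~\cite{patil21} may well be better on small grids. Finally, we assumed noiseless links. Noise destroys the distance independence of the GHZ protocols studied in~\cite{kaur}, while fault-tolerant planar protocols can deliver a pair of constant fidelity at any distance~\cite{harley}. It would be interesting to use such protocols as lanes.

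\appendices

\section{Percolation inside a blind hub}
\label{app:hub}

We prove Lemma~\ref{lem:hub}(i). The core is obtained by the sprinkling method of~\cite{aks}, following the bond-percolation argument of~\cite[Prop.~3.1]{abs}. We adapt it to sites and then add ports.

\emph{The graph.} Fix $n\ge3$. As its size grows, a random $n$-regular graph has girth above any fixed bound with probability bounded away from zero~\cite{bollobas}. With probability tending to one, all its eigenvalues but the largest have modulus at most $2\sqrt{n-1}+0.1<n$~\cite{friedman}. Its bipartite double cover inherits the girth bound and the spectral gap, and a spectral gap implies edge expansion.

So there is a constant $g>0$, depending only on $n$, with the following property. For every $h$ there are $n$-regular bipartite graphs $H$, with arbitrarily many vertices $N$ and girth above $2h+2$, in which every vertex set $W$ has at least $g\min(|W|,N-|W|)$ boundary edges.

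\emph{Parameters.} Let $\delta\in(0,1)$ be the target error. If $q=1$, hub (iv) suffices. Otherwise fix $q_1\in(1/(n-1),q)$ and define $q_2$ by $(1-q_1)(1-q_2)=1-q$. Give each vertex of $H$ two independent coins with success probabilities $q_1$ and $q_2$. The vertex succeeds if either coin does, and it is \emph{early} if the first does.

Since $(n-1)q_1>1$, the root of the infinite $(n-1)$-ary tree starts an infinite early path with some probability $\theta>0$. Choose $t\ge2$ and then $\eta>0$ so that
\[
(1-\theta^2)^t\le\delta/2,\qquad 80t\eta(1-q)^{-5t}\le\delta/4 .
\]

\emph{The core.} Let $U$ be the union of the early clusters with at least $h$ vertices. There are at most $N/h$ such clusters. The core is the cluster of successful vertices that contains the most vertices of $U$, with ties broken in a fixed way.

Condition on the first coins. Split the early clusters in $U$ into two classes, each with at least $\eta N$ vertices. By expansion and Menger's theorem, at least $g\eta N$ edge-disjoint paths join the classes. Since $H$ has $nN/2$ edges, at least half of these paths have length at most $L=n/(g\eta)$. Each such short path meets at most $n(L+1)$ of the paths. We can therefore select at least $g\eta N/(2n(L+1))$ short paths that are vertex-disjoint.

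The second coins open each selected path with probability at least $q_2^{L+1}$. So the two classes stay unconnected with probability at most $e^{-c_3N}$, where $c_3>0$ does not depend on $h$ or $N$. Fix $h>1/c_3$. There are at most $2^{N/h}$ splits, so with probability tending to one as $N\to\infty$, every such split is connected.

On that event, the core misses at most $3\eta N$ vertices of $U$. Indeed, suppose $|U|>3\eta N$. If every cluster of successful vertices had fewer than $\eta N$ vertices of $U$, grouping these clusters greedily would give an unconnected split. So the core has at least $\eta N$ of them, and then the rest must number fewer than $\eta N$. Hence $\mathbb E|U\setminus\text{core}|\le4\eta N$ for large $N$.

\emph{The ports.} By Markov's inequality, at least $N/4$ vertices $x$ on one side of $H$ satisfy $\Pr[x\in U\setminus\text{core}]\le16\eta$. For large $N$, choose $x_1,\dots,x_{5t}$ among them at mutual distance above $2h+2$, and choose a neighbor $y_i$ of each $x_i$.

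The hub is $H$ with the $y_i$ deleted. Its vertices are fusions and its edges are links. The side containing the $x_i$ is placed at $v$, and the other side at $v+e_1$. Each $x_i$ now has degree $n-1$ and serves as a port.

Deleting the $y_i$ is the same as conditioning on their failure, an event of probability $(1-q)^{5t}$. So in the hub, some port lies in $U\setminus\text{core}$ with probability at most
\[
5t\cdot16\eta\,(1-q)^{-5t}\le\delta/4 .
\]
A port lies in $U$ if it starts a path of $h$ early vertices. These events depend on disjoint $(n-1)$-ary trees, so they are independent, and each has probability at least $\theta$. The error of the hub is therefore at most $(1-\theta^2)^t+2\cdot\delta/4\le\delta$. \qed

\section{Percolation inside a trunk}
\label{app:trunk}

We prove Lemma~\ref{lem:trunk}. That a slowly widening region of the plane can percolate goes back to~\cite{grimmett}. Here we need many such regions with little overlap.

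\emph{Cones.} For $x\in S_r$, let
\[
K_x=\{\rho(x+y):\rho\ge1,\ |y|\le4\sqrt r\}\subset\mathbb R^2 .
\]
Since $r\ge64$, every point of $K_x$ has norm at least $r/2$. If $z=\rho(x+y)\in K_x$, then $rz/|z|$ is within $4\sqrt r$ of $x+y$, and so within $8\sqrt r$ of $x$. At most two points of $S_r$ share a first coordinate. Hence any point lies in at most $32\sqrt r+2$ of the cones.

\emph{The trunk.} Choose $u\in\{\pm e_1,\pm e_2\}$ with
\begin{equation}
\label{eq:det}
|\det(B-A,\,x+u)|\ge\ell/2 .
\end{equation}
This is possible because some $e_i$ has $|\det(B-A,e_i)|\ge\ell/2$, and we may choose its sign. Let $F=A+x+\ell(x+u)$. For each consumer $O\in\{A,B\}$, we can write $F=O+x+\ell(x+u_O)$, where $u_O=u+(A-O)/\ell$ has norm at most $2$.

The \emph{leg} of $O$ is a shortest grid path $z_0,z_1,\dots$ from $O+x$ to $F$ that follows the straight segment. By rounding one coordinate, we can keep $z_i$ within distance $1$ of the point $O+x+\sigma(x+u_O)$ with $\sigma|x+u_O|=i$. Around $z_i$, place the box of all vertices within $\ell_\infty$-distance $w_i=\lfloor\sqrt{i/2}\rfloor$. The trunk $D_x$ is the union of the boxes on both legs.

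\emph{Proof of (i).} Put $\rho=1+\sigma$. Then $i\le2\rho r$, so $w_i\le\rho\sqrt r$. A vertex in or adjacent to the $i$th box is within
\[
2\sigma+2w_i+2\le4\rho\sqrt r
\]
of $O+\rho x$, so it lies in $O+K_x$. It is thus at distance at least $r/2$ from $O$. Also, an edge touches at most $2(32\sqrt r+2)\le65\sqrt r$ trunks.

Let $O'$ be the other consumer. The determinant in~\eqref{eq:det} is unchanged when $u$ is replaced by $u_O$. So the line containing the segment is at Euclidean distance at least $\ell/(2r+4)$ from $O'+x$. The boxes have radius at most $\sqrt{\ell(r+2)}$. For $\ell\ge\ell_0(r)$, the boxes on this leg and their neighbors therefore stay more than $2r$ from $O'+x$, and more than $r$ from $O'$. This proves (i).

\emph{Proof of (ii).} Declare all vertices outside $D_x$ good. Two vertices are \emph{$*$-adjacent} if their $\ell_\infty$-distance is $1$. Put $\bar w_i=\max(w_i,1)$. On either leg, let $E_i$ be the event that $z_i$ starts a self-avoiding $*$-path of $\bar w_i$ bad vertices.

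There are at most $8^{\bar w_i}$ candidate paths. Each contains $\lceil\bar w_i/9\rceil$ vertices that are congruent modulo $3$ in both coordinates, and these are bad independently. Hence some $E_i$ occurs with probability at most
\[
2\sum_{i\ge0}8^{\bar w_i}(\delta')^{\lceil\bar w_i/9\rceil}.
\]
Each value $w$ of $\bar w_i$ occurs $O(w)$ times. This is therefore a fixed power series in $\delta'$, with no constant term and a positive radius of convergence. It is at most $c_1\delta'$ for small $\delta'$, and enlarging $c_1$ makes (ii) trivial for all other $\delta'$.

Suppose that no $E_i$ occurs. Then both terminals are good. If $z_i$ is bad, its $*$-connected bad cluster $Z$ lies within $\ell_\infty$-distance $w_i-2$ of $z_i$. Both terminals are at $\ell_\infty$-distance at least $w_i$ from $z_i$. For $z_0$ this holds because $i/2\ge w_i$, and for the other terminal it follows from the proof of (i). So each terminal is joined to infinity by a grid path avoiding $Z$.

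Let $\partial Z$ be the set of vertices that are $*$-adjacent to $Z$ and are joined to infinity by a grid path avoiding $Z$. A theorem of Kesten states that $\partial Z$ is connected in the grid whenever $Z$ is finite and $*$-connected (see~\cite{timar}). Here $\partial Z$ consists of good vertices and lies in the $i$th box.

Now walk from $A+x$ to $B+x$ along the two legs. Suppose that the next step would enter a bad cluster $Z$. The current vertex is joined to $A+x$ by good vertices, so it lies in $\partial Z$. The vertex that follows the legs' last visit to $Z$ is joined to $B+x$ avoiding $Z$, so it too lies in $\partial Z$. Move between these two vertices within $\partial Z$, and continue. After finitely many such detours we reach $B+x$ along good vertices of $D_x$. \qed

\end{document}
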